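\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Analyticity of Entropy Rate for Hidden Markov Chains with Continuous Output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle\thispagestyle{empty}

\begin{abstract}
Han and Marcus proved that a strictly positive finite-state Markov chain, observed through a memoryless channel with continuous output, has an entropy rate that depends analytically on the chain and the channel together, under any one of three sets of regularity conditions. We give one short proof that covers all three, and with them the Cauchy and Gaussian examples. An elementary quadratic inequality and the maximum principle replace the Hilbert metrics and the stability analysis of the complexified filter.
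\end{abstract}

\section{Main Results and Related Work} \label{I}

The entropy rate of a hidden Markov chain rarely has a closed form, but it is often an analytic function of the model. For finite output alphabets this was shown by Han and Marcus~\cite{hm06}, who later treated continuous outputs~\cite{hm12,hm15}. The purpose of this paper is to give a simpler proof of the theorems of~\cite{hm12}.

Let $Y$ be a stationary Markov chain on $\mathcal{Y}=\{1,\ldots,l\}$ with transition matrix $\Pi=(\pi_{ij})$ and stationary row vector $\pi=(\pi_i)$. It is sent through a memoryless channel which, on input $y$, emits a point of $\mathcal{Z}=\mathbb{R}$ with density $q(z|y)$. Call the output process $Z$, and write $p(z_{-n}^0)$ for the density of $Z_{-n}^0=(Z_{-n},\ldots,Z_0)$. The entropy rate is
$$
H(Z)=\lim_{n\to\infty} \frac{H(Z_{-n}^0)}{n+1}, \qquad
H(Z_{-n}^0)=-\int_{\mathcal{Z}^{n+1}} p(z_{-n}^0)\log p(z_{-n}^0)\,dz_{-n}^0 .
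$$
We let $\Pi=\Pi^{\eps}$ and $q(z|y)=q^{\theta}(z|y)$ depend analytically on parameters $\eps$ and $\theta$, which range over domains in $\mathbb{R}^{m_1}$ and $\mathbb{R}^{m_2}$. Holomorphic extensions are denoted by the same symbols.

Fix a point $(\eps_0,\theta_0)$ and an open ball $B\subset\mathbb{C}^{m_2}$ centered at $\theta_0$. We use three conditions, each of which remains true when $B$ is shrunk.
\begin{enumerate}
\item[(H1)] All entries of $\Pi^{\eps_0}$ are positive.
\item[(H2)] For all $y$ and $z$, the function $\theta\mapsto q^{\theta}(z|y)$ extends holomorphically to $B$, and there satisfies $|q^{\theta}(z|y)|\le \breve q(z)$, where $\breve q$ is measurable and
$$
\int_{\mathcal{Z}} \breve q(z)\,\bigl(1+|\log \breve q(z)|\bigr)\,dz<\infty .
$$
\item[(H3)] There is a constant $C$ such that, for all $y$, $z$ and $\theta\in B$,
$$
s^{\theta}(z):=\sum_{j=1}^{l} q^{\theta}(z|j)\neq 0
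\qquad\mbox{and}\qquad
|q^{\theta}(z|y)|\le C\,|s^{\theta}(z)| .
$$
\end{enumerate}
Condition (H3) says that the complexified densities do not nearly cancel when they are added.

\begin{thm} \label{main}
Under (H1), (H2) and (H3), the entropy rate $H(Z)$ exists and is an analytic function of $(\eps,\theta)$ in a neighborhood of $(\eps_0,\theta_0)$.
\end{thm}

Our second statement is the theorems of Han and Marcus, with the hypotheses that we do not need removed.

\begin{thm} \label{HM}
Assume (H1), (H2) and one of the following:
\begin{enumerate}
\item[(i)] $|\Im q^{\theta}(z|y)|<|\Re q^{\theta}(z|y)|$ for all $y$, $z$ and $\theta\in B$;
\item[(ii)] for some $I\in\mathcal{Y}$, the functions $q^{\theta}(z|I)$ have no zeros in $B$, and the family of functions $\theta\mapsto q^{\theta}(z|y)/q^{\theta}(z|I)$, indexed by $(y,z)$, is equicontinuous at $\theta_0$.
\end{enumerate}
Then $H(Z)$ is analytic in a neighborhood of $(\eps_0,\theta_0)$.
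\end{thm}

\noindent This contains Theorems 1.2, 1.3 and 1.4 of~\cite{hm12} at full strength. All three assume Conditions (a) and (c) of that paper. The former is (H1), and the latter includes (H2) with $\breve q(z)=\sup_{y,\theta}|q^{\theta}(z|y)|$.
\begin{itemize}
\item Theorem 1.4 there assumes that, for every $\delta>0$, the inequalities $|\Im q^{\theta}|<\delta|\Re q^{\theta}|$ and $|\log(q^{\theta}/q^{\theta_0})|\le\delta$ hold on some ball. The first of these, with $\delta=1$, is (i).
\item Theorems 1.2 and 1.3 there assume a Condition (d), which requires the ratios in (ii) to be equicontinuous and $q^{\theta}(z|I)$ to have a holomorphic logarithm. This gives (ii). Their further assumptions, that the densities are comparable or that one of them dominates the rest, are not used here.
\end{itemize}
The case of a fixed positive channel \cite[Theorem 1.1]{hm12} also satisfies (i). Cauchy channels, and Gaussian channels with a unique largest variance, are checked in Example~\ref{example}.

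The proofs in~\cite{hm12} show that the filter, that is, the conditional law of the input given the past outputs, evolves by contractions even for complex parameters. Two of them use the real Hilbert metric and a re-blocking of the output, and the third uses the complex Hilbert metric of~\cite{hmp}. Tadi\'c and Doucet~\cite{td19} subsequently unified these results and extended them to continuous hidden state spaces. They assume a zero-free holomorphic normalizing function, which plays the role of our $s^{\theta}$, so we do not claim the unification as new. Their proof constructs a geometrically ergodic complex transition kernel and an exponentially stable complex filter. Our contribution is a proof, for finite input alphabets, that needs none of these constructions.

Several of its ingredients are borrowed. The telescoping series for $H(Z)$ and the bound on the mass of the complexified densities come from~\cite{hm06,hm12}. The cone in Section~\ref{cone} is Rugh's~\cite{rugh}, and its invariance under nearly positive matrices belongs to his complex Perron--Frobenius theory. Rugh goes on to contract a hyperbolic gauge on the cone; we instead treat the matrices themselves as complex variables. That step follows the principle that absence of zeros forces exponential decay of correlations, which goes back to Lebowitz and Penrose~\cite{lp68,pl74} and was developed for graphs by Regts~\cite{regts}, among others. We use no theorem from these papers. The outside tools are the Schwarz lemma, the maximum principle, Montel's theorem on bounded families, and the holomorphy of uniform limits and of dominated integrals of holomorphic functions.

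Section~\ref{main-idea} fixes notation and describes the argument. Section~\ref{cone} proves two lemmas on matrix products. Theorems~\ref{main} and~\ref{HM} are proved in Sections~\ref{proof-main} and~\ref{proof-HM}.

\section{The Main Idea of the Proof} \label{main-idea}

Write $\lambda=(\eps,\theta)$ and $\lambda_0=(\eps_0,\theta_0)$; we often omit these superscripts. By (H1), the eigenvalue $1$ of $\Pi^{\eps_0}$ is simple, so $\pi$, like $\Pi$, extends holomorphically to a complex neighborhood of $\eps_0$. The identities $\pi\Pi=\pi$ and $\pi\one=1$ persist there, where $\one$ is the column vector of ones. Let $Q(z)$ be the diagonal matrix with entries $q(z|1),\ldots,q(z|l)$. Then
\begin{equation} \label{joint}
p(z_{-n}^0)=\pi\,\Pi Q(z_{-n})\cdots\Pi Q(z_0)\,\one ,
\end{equation}
and we take this formula as the definition of $p$ for complex $\lambda$.

For real $\lambda$, put
$$
H_n=-\int_{\mathcal{Z}^{n+1}} p(z_{-n}^0)\log p(z_0|z_{-n}^{-1})\,dz_{-n}^0 ,
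$$
so that $H_0=H(Z_0)$. If these integrals converge absolutely, then $H(Z_{-n}^0)=H_0+\cdots+H_n$ by the chain rule. Consequently
\begin{equation} \label{series}
H(Z)=H_0-\sum_{n\ge0}(H_n-H_{n+1})
\end{equation}
whenever the series converges. We shall extend each term holomorphically to one complex ball, on which the series converges uniformly. There are three steps.
\begin{enumerate}
\item[(I)] We factor $\Pi=UV$ into two positive matrices and regroup (\ref{joint}) as a product of the matrices $VQ(z)U$. Up to a scalar, each of these is close to a fixed compact set of positive matrices, however unequal the numbers $q(z|y)$ may be.
\item[(II)] The difference $\log p(z_0|z_{-n-1}^{-1})-\log p(z_0|z_{-n}^{-1})$ is then a bounded holomorphic function of the $n$ middle matrices, viewed as independent variables. It vanishes as soon as one of them has rank one. The maximum principle yields a factor $\rho<1$ for each variable, hence a bound of order $\rho^n$.
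\item[(III)] The integral of $|p(z_{-n-1}^0)|$ grows at an exponential rate that tends to $1$ as $\lambda\to\lambda_0$. On a small ball, the decay in (II) outweighs this growth.
\end{enumerate}

\section{Products of Nearly Positive Matrices} \label{cone}

Fix $0<\gamma\le1$, and set
$$
\eta=\frac{\gamma^2}{4l}, \qquad G=\{w\in\mathbb{C}: \mathrm{dist}(w,[\gamma,1])<\eta\}.
$$
The set $G$ is open and convex, contains $1$, and lies in the disc $|w|<2$. Let $\mathcal{C}$ be the set of nonzero row vectors $x\in\mathbb{C}^l$ such that $\Re(x_i\bar x_j)\ge0$ for all $i,j$. In this section, $\log$ is the principal branch.

\begin{lem} \label{invariance}
Every row vector with entries in $G$ belongs to $\mathcal{C}$. Moreover, there is a constant $L$ such that the following hold for all $x\in\mathcal{C}$.
\begin{enumerate}
\item If $A\in G^{l\times l}$, then $xA\in\mathcal{C}$.
\item If $u,v\in G^l$ are column vectors, then $xu$ and $xv$ are nonzero, $\Re(xu/xv)>0$, and $|\log(xu/xv)|\le L$.
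\end{enumerate}
\end{lem}

\begin{proof}
For $a,b\in G$, the product $a\bar b$ is within $3\eta$ of a real number that is at least $\gamma^2$. Since $3\eta<\gamma^2$, this gives the first assertion. With $\|x\|=\sum_i|x_i|$, it also gives
\begin{align}
\Re\bigl(xu\cdot\overline{xv}\bigr)=\sum_{i,j}\Re\bigl(x_i\bar x_j\,u_i\bar v_j\bigr)
&\ge\gamma^2\sum_{i,j}\Re(x_i\bar x_j)-3\eta\|x\|^2 \notag\\
&\ge\gamma^2\sum_i|x_i|^2-3\eta\|x\|^2\ \ge\ \eta\|x\|^2 . \label{quadratic}
\end{align}
Taking for $u$ and $v$ any two columns of $A$ proves Part 1. Inequality (\ref{quadratic}) also shows that $xu/xv$ is defined and has positive real part. Its case $u=v$ shows that $|xu|$ and $|xv|$ are at least $\sqrt{\eta}\,\|x\|$, and both are at most $2\|x\|$. So Part 2 holds with $L=2+\log(2/\sqrt{\eta})$.
\end{proof}

The next lemma turns this bound into exponential decay.

\begin{lem} \label{decay}
For each compact set $K\subset G^{l\times l}$, there is $0<\rho<1$ with the following property. If $x,x'\in\mathcal{C}$, $u,v\in G^l$, and $M=A_1\cdots A_n$ with $n\ge0$ and $A_1,\ldots,A_n\in K$, then
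\begin{equation} \label{Phi}
\Phi:=\log\frac{xMu}{xMv}-\log\frac{x'Mu}{x'Mv}
\end{equation}
satisfies $|\Phi|\le 2L\rho^n$.
\end{lem}

\begin{proof}
Let $J\in G^{l\times l}$ be the all-ones matrix. There is $0<\rho<1$ such that every bounded holomorphic function $f$ on $G^{l\times l}$ with $f(J)=0$ satisfies
\begin{equation} \label{gain}
\sup_K|f|\le\rho\sup_{G^{l\times l}}|f| .
\end{equation}
Otherwise Montel's theorem would produce a holomorphic $f$ with $|f|\le1$, $f(J)=0$ and $|f|=1$ at some point of $K$, contrary to the maximum principle.

Now fix $x,x',u,v$, and let $A_1,\ldots,A_n$ vary over all of $G^{l\times l}$. By Lemma~\ref{invariance}, $\Phi$ is a holomorphic function of these matrices, and $|\Phi|\le2L$. If some $A_k$ equals $J$, then $M$ has rank one, so $xM$ and $x'M$ are proportional and $\Phi=0$. We may therefore apply (\ref{gain}) to each variable in turn. Restricting $A_1$ to $K$ improves the bound to $2L\rho$, restricting $A_2$ as well improves it to $2L\rho^2$, and so on.
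\end{proof}

\section{Proof of Theorem~\ref{main}} \label{proof-main}

We first put the density (\ref{joint}) in a form to which Section~\ref{cone} applies.

\begin{lem} \label{factor}
There are $0<\gamma\le1$, a compact set $K\subset G^{l\times l}$, a complex ball $\Lambda$ centered at $\lambda_0$, and matrices $A(z)=A^{\lambda}(z)$, holomorphic in $\lambda\in\Lambda$, such that throughout $\Lambda$ we have $\pi\in G^l$, $A(z)\in K$ for all $z$, and
\begin{equation} \label{product}
p(z_{-n}^0)=s(z_{-n})\cdots s(z_0)\cdot\pi A(z_{-n})\cdots A(z_0)\one .
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\tau<\min_{i,j}\pi_{ij}^{\eps_0}$. As in Doeblin's splitting, we subtract a rank-one matrix from $\Pi$, and define
$$
U=(1-\tau)\,\mathrm{Id}+\tau\one\pi, \qquad
V=\frac{\Pi-\tau\one\pi}{1-\tau}, \qquad
A(z)=\frac{VQ(z)U}{s(z)} .
$$
From $\pi\Pi=\pi$ and $\pi\one=1$ we obtain $UV=\Pi$, $\pi U=\pi$ and $U\one=\one$. These identities turn (\ref{joint}) into (\ref{product}).

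At $\lambda_0$, the matrices $U$ and $V$ are positive and stochastic. Let $\gamma$ be the least of the products $V_{ij}U_{jk}$ at that point. Then the entries of $\pi=\pi U$ lie in $[\gamma,1]$ at $\lambda_0$, and so do the convex combinations
$$
A(z)_{ik}=\sum_j\frac{q(z|j)}{s(z)}\,V_{ij}U_{jk}.
$$
By (H3), these entries are holomorphic in $\lambda$ and bounded, uniformly in $z$, on a ball around $\lambda_0$. The Schwarz lemma then shows that $A^{\lambda}(z)\to A^{\lambda_0}(z)$ uniformly in $z$ as $\lambda\to\lambda_0$. So we may take for $K$ the set of matrices whose entries are at distance at most $\eta/2$ from $[\gamma,1]$, and for $\Lambda$ a small enough ball.
\end{proof}

The following standard consequence of the Schwarz lemma is needed only for the first term of (\ref{series}).

\begin{lem} \label{flogf}
Let $f$ be holomorphic on a ball centered at $\lambda_0$, with $0<|f|<1$ and $f(\lambda_0)>0$. Take the branch of $\log f$ that is real at $\lambda_0$. Then $|f\log f|\le4$ on the concentric ball of half the radius.
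\end{lem}

\begin{proof}
The function $w=-\log f$ has positive real part, and $w_0=w(\lambda_0)$ is real. Hence $\zeta=(w-w_0)/(w+w_0)$ takes values in the unit disc and vanishes at $\lambda_0$. On the smaller ball $|\zeta|\le1/2$, so $w=w_0(1+\zeta)/(1-\zeta)$ satisfies $|w|\le3w_0$ and $\Re w\ge w_0/3$. Thus $|f\log f|\le3w_0e^{-w_0/3}\le9/e<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\gamma$, $K$ and $\Lambda$ from Lemma~\ref{factor}, and $L$ and $\rho$ from Section~\ref{cone}. The constants $L$ and $\rho$ are not affected when we shrink $\Lambda$. Note that $A(z)\one/l\in G^l$, because $G$ is convex. By (\ref{product}) and Lemma~\ref{invariance}, no $p(z_{-n}^0)$ vanishes on $\Lambda$.

\emph{The first term.} We have $0<|p(z)|<2l\breve q(z)$ on $\Lambda$. Apply Lemma~\ref{flogf} to $f=p(z)/(2l\breve q(z))$. After halving the radius of $\Lambda$, we get
$$
|p(z)\log p(z)|\le 2l\breve q(z)\,\bigl(4+|\log(2l\breve q(z))|\bigr),
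$$
for the branch of the logarithm that is real at real $\lambda$. The right side is integrable by (H2). So $H_0=-\int p(z)\log p(z)\,dz$ converges absolutely and extends holomorphically to $\Lambda$.

\emph{The other terms.} For $n\ge0$, let $\Phi_n$ be the quantity (\ref{Phi}) formed with
\begin{gather*}
x=\pi A(z_{-n-1}), \qquad x'=\pi, \qquad M=A(z_{-n})\cdots A(z_{-1}),\\
u=A(z_0)\one/l, \qquad v=\one .
\end{gather*}
It is holomorphic in $\lambda\in\Lambda$, and $|\Phi_n|\le2L\rho^n$ by Lemma~\ref{decay}. Define
$$
\Delta_n(\lambda)=\int_{\mathcal{Z}^{n+2}}p(z_{-n-1}^0)\,\Phi_n\,dz_{-n-1}^0 .
$$
The integrand is dominated by a constant multiple of $\breve q(z_{-n-1})\cdots\breve q(z_0)$, so $\Delta_n$ is holomorphic on $\Lambda$. For real $\lambda$, (\ref{product}) gives
$$
p(z_0|z_{-n-1}^{-1})=l\,s(z_0)\,\frac{xMu}{xMv}, \qquad
p(z_0|z_{-n}^{-1})=l\,s(z_0)\,\frac{x'Mu}{x'Mv},
$$
so $\Phi_n$ is the difference of the logarithms of these two conditional densities. By induction, every $H_n$ converges absolutely, and $\Delta_n=H_n-H_{n+1}$.

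\emph{Convergence.} Put
$$
\kappa(\lambda)=\max_i\sum_j|\pi_{ij}^{\eps}|\int_{\mathcal{Z}}|q^{\theta}(z|j)|\,dz .
$$
This function is continuous by dominated convergence, and $\kappa(\lambda_0)=1$. Shrink $\Lambda$ so that $\kappa\le\rho^{-1/2}$ on it. Expanding (\ref{joint}) as a sum over input paths, we find
$$
\int_{\mathcal{Z}^{n+2}}|p(z_{-n-1}^0)|\,dz_{-n-1}^0\le\kappa^{n+2}\sum_i|\pi_i|\le 2l\rho^{-n/2-1}.
$$
Hence $|\Delta_n|\le4lL\rho^{n/2-1}$ on $\Lambda$. The series $H_0-\sum_{n\ge0}\Delta_n$ therefore converges uniformly on $\Lambda$ to a holomorphic function. By (\ref{series}), this function equals $H(Z)$ at real $\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{HM}} \label{proof-HM}

\begin{proof}[Proof of Theorem~\ref{HM}]
By Theorem~\ref{main}, it suffices to verify (H3), possibly on a smaller ball.

In case (i), each $\Re q^{\theta}(z|y)$ has no zero in $B$ and is nonnegative at $\theta_0$, so it is positive throughout $B$. Therefore
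$$
0<|q^{\theta}(z|y)|\le\sqrt2\,\Re q^{\theta}(z|y)\le\sqrt2\,\Re s^{\theta}(z)\le\sqrt2\,|s^{\theta}(z)| .
$$

In case (ii), put $h_y^{\theta}=q^{\theta}(z|y)/q^{\theta}(z|I)$ and $S=\sum_jh_j^{\theta_0}$. The terms of this sum are nonnegative and one of them is $1$, so $S\ge1$. Shrink $B$ so that $\sum_j|h_j^{\theta}-h_j^{\theta_0}|\le1/2$ for all $z$ and all $\theta\in B$. Then
$$
|h_y^{\theta}|\le S+\tfrac12\le3\bigl(S-\tfrac12\bigr)\le3\,\Bigl|\sum_jh_j^{\theta}\Bigr| .
$$
In particular the last sum is nonzero. Multiplying by $|q^{\theta}(z|I)|$ gives (H3) with $C=3$.
\end{proof}

\begin{exmp} \label{example}
Let $\theta$ consist of a location $\mu_y$ and a scale $\sigma_y>0$ for each input $y$, and assume (H1). Below, $B$ is a sufficiently small ball and $c,c'$ are positive constants.

For the Cauchy channel, $q^{\theta}(z|y)$ is a constant multiple of $\sigma_y/((z-\mu_y)^2+\sigma_y^2)$. The quotient $q^{\theta}(z|y)/q^{\theta_0}(z|y)$ tends to $1$ uniformly in $z$ as the complex parameter $\theta$ tends to $\theta_0$. Thus (i) holds, and (H2) holds with $\breve q(z)=c/(1+z^2)$.

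For the Gaussian channel, $q^{\theta}(z|y)$ is a constant multiple of $\sigma_y^{-1}e^{-(z-\mu_y)^2/(2\sigma_y^2)}$, and (H2) holds with $\breve q(z)=c'e^{-cz^2}$. Suppose that at $\theta_0$ one scale $\sigma_I$ is strictly larger than the others. Then, for $y\neq I$, the real part of $\sigma_y^{-2}-\sigma_I^{-2}$ has a positive lower bound on $B$. The ratios $q^{\theta}(z|y)/q^{\theta}(z|I)$ are therefore bounded uniformly in $z$ and $\theta$, and the Schwarz lemma gives (ii).

In both cases, $H(Z)$ is jointly analytic in the transition probabilities, the locations and the scales.
\end{exmp}

\end{document}
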